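\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\def\D{{\mathbb{D}}}
\def\T{{\mathbb{T}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\B{{\mathbb{B}}}
\def\Sp{{\mathbb{S}}}
\def\PP{{\mathbf{P}}}
\def\EE{{\mathbf{E}}}
\def\Conv{{\mathcal{E}}}
\def\Bd{{\mathcal{B}}}
\def\e{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{\mathrm{f}}
\numberwithin{equation}{section}

\begin{document}

\title{Sets of Abel summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets on which a power series can be Abel summable. A subset $E$ of the unit circle is the set of points where some function holomorphic in the disc has a finite radial limit if and only if $E$ is an $F_{\sigma\delta}$ and there is an open set $G$ such that $G\setminus E$ is null and $E\setminus G$ is meagre. The case of bounded functions is due to Kolesnikov. We also solve the problem for harmonic functions in the unit ball of $\R^n$, for every $n\geq2$. The answer then involves the fine topology, and for $n\geq 3$ some nowhere dense $G_\delta$ sets of measure zero are excluded. In all cases we describe at the same time the set of radii on which the function is bounded.
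\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc and $\T$ its boundary. A power series $f(z)=\sum_ka_kz^k$ that converges in $\D$ is \emph{Abel summable} at $\zeta\in\T$ if $f(r\zeta)$ has a finite limit as $r\to1$. The same definition applies to a harmonic function in the unit ball $\B$ of $\R^n$, that is, to a trigonometric series when $n=2$ and to a series of spherical harmonics in general. We write $\Conv(u)$ for the set of boundary points at which a function $u$ has a finite radial limit, and we call it the \emph{set of Abel summability} of $u$. It is always an $F_{\sigma\delta}$. Which sets arise in this way?

For ordinary convergence this is a classical problem. Herzog and Piranian \cite{HP} proved that every $F_\sigma$ subset of $\T$ is the set of convergence of a power series, and Lukashenko \cite{Luk} found a $G_\delta$ which is not; see K\"orner's survey \cite{Kor}. For Abel summation, most of the work has concerned \emph{bounded} holomorphic functions. By Fatou's theorem, $\T\setminus\Conv(f)$ is then a null $G_{\delta\sigma}$. After the partial converse of Lohwater and Piranian \cite{LP}, Kolesnikov \cite{Kol} showed in 1994 that every such set occurs. A shorter proof and related results were given by Danielyan \cite{Dan}.

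Unbounded functions behave very differently. Kierst and Szpilrajn \cite{KS} showed that $\Conv(f)$ is empty for a generic $f$. Bagemihl and Seidel \cite{BS} showed that the radial behaviour of $f$ can be prescribed on a meagre $F_\sigma$. In the opposite direction, the category argument of Luzin and Privalov (see \cite{CL}) shows that if $\Conv(f)$ is not meagre, then it contains almost all of some arc. For harmonic functions in higher dimensions, the work of Rippon \cite{Rip}, Gardiner \cite{Gar} and Gardiner and Hansen \cite{GH} shows that theorems of Luzin--Privalov type and their converses are governed by the fine topology. To our knowledge, no description of the sets $\Conv(u)$ was available for arbitrary holomorphic functions, or for harmonic functions in dimension $n\geq 3$.

\medskip

The purpose of this paper is to give such a description. In the disc, we will prove that $E$ is the set of Abel summability of a power series if and only if
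\begin{quote}
\emph{$E$ is an $F_{\sigma\delta}$, and there is an open set $G\subset\T$ such that $G\setminus E$ is null and $E\setminus G$ is meagre.}
\end{quote}
Real trigonometric series give the same sets. For harmonic functions in $\B$, in any dimension, the condition is that
\begin{quote}
\emph{$E$ is an $F_{\sigma\delta}$, and $E$ is covered by an increasing sequence of compact sets $P_k$ such that almost every point of the fine interior of $P_k$ belongs to $E$.}
\end{quote}
For $n\geq3$ the fine interior cannot be replaced by the ordinary one. Both statements follow from a more precise theorem, which also prescribes the set of radii on which $u$ is bounded and gives $u$ a maximal cluster set on every other radius. We impose no growth restriction on $u$, and infinite limits count as divergence.

The construction splits the complement of $E$ into three parts, each treated by a different method. The first part is null. The second is a countable union of compact sets lying on the fine boundaries of the $P_k$. The third is the complement of $\bigcup_kP_k$. The second part is the delicate one. There the function has to oscillate on some radii while it converges on neighbouring ones, along which it cannot be prescribed freely. We achieve this with harmonic peak functions placed on a sphere chosen by the pigeonhole principle.

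\medskip

The paper is organized as follows. Section \ref{sec-prelim} contains the notation and the results that we quote. In Section \ref{sec-main} we state the main theorem and prove that its conditions are necessary. Sections \ref{sec-null} and \ref{sec-fine} deal with the first two parts of the complement of $E$, and the proof is completed in Section \ref{sec-end}. In Section \ref{sec-compare} we compare the disc with the balls of higher dimension.

\section{Preliminaries}\label{sec-prelim}

Throughout, $n\geq2$, $\Sp=\partial\B$, and $\sigma$ is the normalized surface measure on $\Sp$. For $n=2$ we identify $\B$ with $\D$. Distances are Euclidean, and $B(x,t)$ is the open ball with centre $x$ and radius $t$. For a function $u$ on $\B$, we set
\[
\Bd(u)=\Big\{\zeta\in\Sp:\ \sup_{0\leq r<1}|u(r\zeta)|<\infty\Big\}.
\]
The Poisson integral of $g\in L^\infty(\sigma)$ is denoted by $\mathcal P[g]$. For $P\subset\Sp$ and $0<a<1$, we set
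\[
\Gamma(P)=\{t\zeta:\ t\geq0,\ \zeta\in P\}\quad\text{and}\quad K(a,P)=\overline{B(0,a)}\cup\big(\Gamma(P)\cap\overline\B\big).
\]

It is convenient to describe the fine topology by means of the standard Brownian motion $(X_t)$. We write $\PP_x$ and $\EE_x$ for the probability and the expectation when $X_0=x$, and $T_K=\inf\{t\geq0:\,X_t\notin K\}$. For a closed set $K$ and $x\in K$, the number $\PP_x(T_K>0)$ is $0$ or $1$. It is $1$ exactly when $\R^n\setminus K$ is thin at $x$, that is, when $x$ is a fine interior point of $K$. We refer to \cite{Doob} for this fact, and for the following two: the fine topology has the Baire property, and every non-empty finely open set has positive Lebesgue measure.

\begin{defi}
The \emph{fine interior} $P^{\fin}$ of a compact set $P\subset\Sp$ is the set of those $\zeta\in P$ that are fine interior points of $\Gamma(P)$.
\end{defi}

By scaling, if $t>0$ and $\zeta\in P$, then $t\zeta$ is a fine interior point of $\Gamma(P)$ if and only if $\zeta\in P^\fin$. When $n=2$, $P^\fin$ is the interior of $P$ in $\T$. Indeed, on any initial time interval, the argument of a Brownian motion started at $\zeta$ almost surely covers a neighbourhood of $\arg\zeta$.

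\begin{lemme}\label{lem-exit}
Let $K\subset\R^n$ be compact, let $W_l=\{x:\,\dist(x,K)<1/l\}$ for $l\geq1$, and let
\[
\tau_l(x)=\EE_x|X_{T_{W_l}}-x|^2,\qquad x\in K.
\]
The functions $\tau_l$ are continuous on $K$. They decrease to a function which vanishes exactly at the points of $K$ that are not fine interior points. In particular, $P^\fin$ is an $F_\sigma$ for every compact set $P\subset\Sp$.
\end{lemme}

\begin{proof}
By optional stopping, $\tau_l(x)=\EE_x|X_{T_{W_l}}|^2-|x|^2=n\,\EE_xT_{W_l}$. The first expression is continuous, since $x\mapsto\EE_x|X_{T_{W_l}}|^2$ is harmonic in $W_l$. The second one decreases to $n\,\EE_xT_K$, since $T_{W_l}$ decreases to $T_K$. This limit is upper semicontinuous, so the set where it is positive is an $F_\sigma$. For the last assertion, take $K=\Gamma(P)\cap\overline{B(0,2)}$.
\end{proof}

We will use the following three theorems.

\begin{itemize}
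\item (Fatou; see \cite{AG}.) If $g\in L^\infty(\sigma)$, then $\mathcal P[g]$ has a finite radial limit at every Lebesgue point of $g$, and hence almost everywhere.
\item (Runge, Walsh; see \cite{AG}.) Let $K\subset\R^n$ be compact with connected complement. Every function harmonic near $K$ is a uniform limit on $K$ of harmonic polynomials. If $n=2$, every function holomorphic near $K$ is a uniform limit on $K$ of holomorphic polynomials.
\item (Kolesnikov \cite{Kol}.) If $N\subset\T$ is a null $G_{\delta\sigma}$, then there is a bounded holomorphic function $f$ in $\D$ with $\Conv(f)=\T\setminus N$.
\end{itemize}

\section{A characterization of the sets of Abel summability}\label{sec-main}

We begin with the condition that will appear in the main theorem.

\begin{defi}\label{def-adm}
A pair $(E,H)$ with $E\subset H\subset\Sp$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $E$ is an $F_{\sigma\delta}$;
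\item $H$ is the union of an increasing sequence $(P_k)_{k\geq1}$ of compact sets such that $\sigma(P_k^\fin\setminus E)=0$ for every $k$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm-main}
Let $n\geq2$.
\begin{enumerate}
\item If $u$ is a real or complex harmonic function in $\B$, then $(\Conv(u),\Bd(u))$ is admissible.
\item If $(E,H)$ is admissible, then there is a real harmonic function $u$ in $\B$ such that $\Conv(u)=E$ and $\Bd(u)=H$, and such that every real number is a cluster value of $u(r\zeta)$ as $r\to1$, for every $\zeta\notin H$.
\item If $n=2$ and $(E,H)$ is admissible, then there is a holomorphic function $f$ in $\D$ such that $\Conv(f)=E$ and $\Bd(f)=H$, and such that every complex number is a cluster value of $f(r\zeta)$ as $r\to1$, for every $\zeta\notin H$.
\end{enumerate}
\end{thm}

The first assertion rests on the next lemma. It is classical for $n=2$, and for $n\geq 3$ it is close to the results of \cite{Rip,Gar}. We include a short proof.

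\begin{lemme}\label{lem-localFatou}
Let $P\subset\Sp$ be compact and let $u$ be harmonic in $\B$, with $|u|\leq M$ on $\Gamma(P)\cap\B$. Then $u$ has a finite radial limit at almost every point of $P^\fin$.
\end{lemme}

\begin{proof}
Write $\Gamma=\Gamma(P)$. For $0<s<1$, let $u_s(x)=u(sx)$, and let $g_s$ be the function on $\Sp$ equal to $u_s$ on $P$ and to $0$ elsewhere. Fix $x\in\Gamma\cap\B$ and put $T=\min(T_\Gamma,T_\B)$. Then $X_T\in\Gamma\cap\overline\B$, and
\[
u_s(x)=\EE_x\,u_s(X_T),\qquad \mathcal P[g_s](x)=\EE_x\,g_s(X_{T_\B}).
\]
Both integrands are bounded by $M$, and they agree on the event $\{T_\Gamma\geq T_\B\}$. Hence
\[
|u_s(x)-\mathcal P[g_s](x)|\leq2M\,\PP_x(T_\Gamma<T_\B).
\]
Let $g\in L^\infty(\sigma)$ be a weak$^*$ limit of $g_s$ along a sequence $s\to1$. By scaling, we obtain for $\zeta\in P$ and $0<r<1$
\[
|u(r\zeta)-\mathcal P[g](r\zeta)|\leq2M\,\PP_{r\zeta}(T_\Gamma<T_\B)=2M\,\PP_\zeta\big(T_\Gamma<T_{B(0,1/r)}\big).
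\]
Under $\PP_\zeta$, the time $T_{B(0,1/r)}$ tends to $0$ almost surely as $r\to1$. If $\zeta\in P^\fin$, then $T_\Gamma>0$ almost surely, so the right-hand side tends to $0$. It remains to apply Fatou's theorem to $\mathcal P[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (1)]
We have
\[
\Conv(u)=\bigcap_{j\geq1}\bigcup_{l\geq1}\big\{\zeta:\ |u(r\zeta)-u(r'\zeta)|\leq1/j\ \text{ for all }r,r'\in[1-1/l,1)\big\},
\]
so $\Conv(u)$ is an $F_{\sigma\delta}$. It is contained in $\Bd(u)$, which is the increasing union of the compact sets $P_k=\{\zeta:\,\sup_r|u(r\zeta)|\leq k\}$. Lemma \ref{lem-localFatou} gives $\sigma(P_k^\fin\setminus\Conv(u))=0$.
\end{proof}

The other two assertions will be proved together. We speak of the \emph{harmonic case} for (2) and of the \emph{holomorphic case} for (3). A \emph{solution} means a real harmonic function in the first case and a holomorphic function in the second.

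\section{Divergence on null sets}\label{sec-null}

In this section we prescribe the set of divergence when it has measure zero.

\begin{prop}\label{prop-null}
Let $N\subset\Sp$ be a null $G_{\delta\sigma}$. There is a bounded solution $u_0$ in $\B$ with $\Conv(u_0)=\Sp\setminus N$.
\end{prop}

The holomorphic case is Kolesnikov's theorem. In the harmonic case we adapt to the sphere Zahorski's method \cite{Zah}, which is based on the Luzin--Menshov theorem (see \cite{LMZ}). For compact sets $F,F'\subset\Sp$, we write $F\prec F'$ if $F\subset F'$ and every point of $F$ is a density point of $F'$.

\begin{lemme}\label{lem-LM}
Let $F\subset M\subset\Sp$, where $F$ is compact and non-empty, $M$ is measurable, and every point of $F$ is a density point of $M$. For every $\eta>0$ there is a compact set $F'\subset M$ such that $F\prec F'$ and
\begin{equation}\label{eq-LM}
\sigma\big(\{\xi\in M\setminus F':\ \dist(\xi,F)\leq t\}\big)\leq\eta t^n\qquad\text{for all }t>0.
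\end{equation}
\end{lemme}

\begin{proof}
For $j\geq0$, let $M_j=\{\xi\in M:\,2^{-j}<\dist(\xi,F)\leq2^{1-j}\}$. Choose a compact set $F_j\subset M_j$ with $\sigma(M_j\setminus F_j)\leq\eta2^{-jn-1}$. The set $F'=F\cup\bigcup_jF_j$ is compact. Summing over the indices $j$ with $2^{-j}<t$ gives \eqref{eq-LM}. Since a cap of radius $t$ has measure comparable to $t^{n-1}$, it follows that $F\prec F'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-null} in the harmonic case]
We first consider a null $G_\delta$ set $Z$. We will find a harmonic function $h$ with $|h|\leq1$ that has a radial limit at every point outside $Z$ and satisfies
\begin{equation}\label{eq-osc}
\limsup_{r\to1}h(r\zeta)-\liminf_{r\to1}h(r\zeta)\geq1\qquad\text{for }\zeta\in Z.
\end{equation}

Let $\eta>0$ be a small constant, to be fixed below. Write $\Sp\setminus Z=\bigcup_{m\geq0}Q_m$, with $Q_m$ compact and non-empty. Put $F_0=Q_0$. Given $F_m$, apply Lemma \ref{lem-LM} with $F=F_m$ and $M=\Sp\setminus Z$, and put $F_{m+1}=F'\cup Q_{m+1}$. Thus $F_m\prec F_{m+1}$ and $\bigcup_mF_m=\Sp\setminus Z$.

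Between two sets $F\prec F''$ we can always insert a third one. Indeed, Lemma \ref{lem-LM}, applied with the set of density points of $F''$ as $M$, gives $F\prec F'\prec F''$. By induction we therefore define $F_t$ for all dyadic rationals $t\geq0$, in such a way that $F_s\prec F_t$ whenever $s<t$. Let
\[
\varphi(\xi)=\inf\{t:\ \xi\in F_t\},\qquad\xi\in\Sp\setminus Z.
\]
If $s<\varphi(\xi)$, then $\xi\notin F_s$, so $\varphi\geq s$ near $\xi$. If $\varphi(\xi)<t$, then $\xi$ is a density point of $F_t$, on which $\varphi\leq t$. Hence $\varphi$ is approximately continuous at every point of $\Sp\setminus Z$.

Choose a continuous function $\Theta:[0,\infty)\to[-1,1]$ equal to $(-1)^l$ on $[2l,2l+1]$ for every integer $l\geq0$. Set $g=\Theta\circ\varphi$ and $h=\mathcal P[g]$. Every point outside $Z$ is a Lebesgue point of $g$, so $h$ has a radial limit there.

Now let $\zeta\in Z$ and $t_l=\dist(\zeta,F_{2l})>0$. Since $\Sp\setminus Z$ is dense, $t_l\to0$. The cap $\Delta_l=\Sp\cap B(\zeta,t_l)$ does not meet $F_{2l}$, so $g=(-1)^l$ on $\Delta_l\cap F_{2l+1}$. Moreover \eqref{eq-LM} gives $\sigma(\Delta_l\setminus F_{2l+1})\leq\eta(2t_l)^n$. Consider the Poisson measure of the point $(1-\kappa t_l)\zeta$, where $0<\kappa<1/2$. It gives mass at most $C\kappa$ to $\Sp\setminus\Delta_l$, and its density is at most $C(\kappa t_l)^{1-n}$, where $C$ depends only on $n$. So the set where $g\neq(-1)^l$ has Poisson measure at most
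\[
C\kappa+C\kappa^{1-n}2^{n+1}\eta.
\]
We fix $\kappa$ and then $\eta$, both depending only on $n$, so that this is at most $1/4$. Then $(-1)^lh((1-\kappa t_l)\zeta)\geq1/2$, which proves \eqref{eq-osc}.

Finally, write $N=\bigcup_{i\geq1}Z_i$, where each $Z_i$ is a $G_\delta$. Let $h_i$ be the function associated with $Z_i$, and set $u_0=\sum_i4^{-i}h_i$. The series converges uniformly, so $u_0$ has radial limits outside $N$. If $\zeta\in N$ and $i$ is the least index with $\zeta\in Z_i$, then the radial oscillation of $u_0$ at $\zeta$ is at least $4^{-i}-2\sum_{j>i}4^{-j}>0$.
\end{proof}

\section{Divergence on fine boundaries}\label{sec-fine}

We now produce divergence on sets that may have positive measure. From here on, $(a_m)_{m\geq1}$ is a fixed strictly increasing sequence in $(0,1)$ that tends to $1$.

\begin{prop}\label{prop-fine}
Let $(P_k)_{k\geq1}$ be an increasing sequence of compact subsets of $\Sp$, with union $H$. Let $(A_i)_{i\geq1}$ be compact subsets of $H\setminus\bigcup_kP_k^\fin$, with union $A$. There is a solution $v$ in $\B$ such that
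\[
H\subset\Bd(v)\qquad\text{and}\qquad H\cap\Conv(v)=H\setminus A.
\]
\end{prop}

The function $v$ will be a series of peak functions, given by the following lemma. In its proof, the lower bound comes from Keldysh's idea of solving the Dirichlet problem in shrinking neighbourhoods of a compact set \cite{Kel}. The upper bound comes from the freedom to choose the radius $\rho$.

\begin{lemme}\label{lem-peak}
Let $P\subset\Sp$ and $L\subset P\setminus P^\fin$ be compact, and let $U$ be an open subset of $\Sp$ containing $L$. Let $0<a<b<1$ and $\eta>0$, and put
\[
K=K(a,P),\qquad\Omega=\{r\zeta:\ a<r<b,\ \zeta\in U\}.
\]
There exist $\rho\in(a,b)$ and a solution $q$ in $\R^n$ such that
\begin{enumerate}
\item $|q|\leq2$ on $K$;
\item $|q|\leq\eta$ on $K\setminus\Omega$;
\item $|q(\rho\zeta)|\geq1/2$ for every $\zeta\in L$.
\end{enumerate}
\end{lemme}

\begin{proof}
We may assume that $L\neq\emptyset$. Let $0<\e\leq1/2$. We first find $\rho\in(a,b)$ and a real harmonic polynomial $p$ such that
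\begin{equation}\label{eq-peak}
|p|\leq1+\e\ \text{ on }K,\qquad|p|\leq\e\ \text{ on }K\setminus\Omega,\qquad p\geq1-\e\ \text{ on }\rho L.
\end{equation}

Fix $a<a'<b'<b$ and a compact neighbourhood $U'$ of $L$ in $U$. Put $\Omega'=\{r\zeta:\,a'\leq r\leq b',\ \zeta\in U'\}$ and $\delta=\dist(\Omega',\R^n\setminus\Omega)>0$. Choose an integer $J$ with $(2/\delta)^n/J\leq\e/2$, and distinct radii $\rho_1,\dots,\rho_J$ in $(a',b')$. Then choose continuous functions $\psi_1,\dots,\psi_J:\R^n\to[0,1]$ with pairwise disjoint supports contained in $\Omega'$, and a number $d>0$, such that $\psi_j=1$ at every point within distance $d$ of $\rho_jL$.

Near a point of $\rho_jL$, the set $K$ coincides with $\Gamma(P)$. Hence no point of the compact set $\bigcup_j\rho_jL$ is a fine interior point of $K$. By Lemma \ref{lem-exit} and Dini's theorem, there is an open set $W$, with $K\subset W\subset B(0,2)$, such that
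\[
\EE_x|X_{T_W}-x|^2\leq\e d^2/2\qquad\text{for all }x\in\textstyle\bigcup_j\rho_jL.
\]
Define
\[
h_j(x)=\EE_x\,\psi_j(X_{T_W}),\qquad x\in\R^n.
\]
These functions are non-negative, they are harmonic in $W$, they vanish outside $B(0,2)$, and $\sum_jh_j\leq1$. By Chebyshev's inequality,
\begin{equation}\label{eq-lower}
h_j\geq1-\e/2\quad\text{on }\rho_jL.
\end{equation}

Let $x\notin\Omega$ and $0<t<\delta$, and write $S=T_{B(x,t)}$. The function $\psi_j$ vanishes on $\overline{B(x,t)}$, so $\psi_j(X_{T_W})=0$ on the event $\{T_W\leq S\}$. By the strong Markov property,
\[
h_j(x)=\EE_x\big[h_j(X_S);\,T_W>S\big]\leq\EE_x\,h_j(X_S).
\]
The last term is the mean of $h_j$ over the sphere $\partial B(x,t)$. Integrating in $t$, and denoting Lebesgue measure by $\lambda$, we get
\[
h_j(x)\leq\frac1{\lambda(B(0,\delta))}\int_{\R^n}h_j\,d\lambda\qquad\text{for all }x\notin\Omega.
\]
Since $\sum_j\int h_j\,d\lambda\leq\lambda(B(0,2))$, there is an index $j$ such that
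\begin{equation}\label{eq-upper}
h_j\leq(2/\delta)^n/J\leq\e/2\quad\text{on }\R^n\setminus\Omega.
\end{equation}
We fix this index and put $\rho=\rho_j$. The set $K$ is star-shaped, so its complement is connected. By Walsh's theorem there is a real harmonic polynomial $p$ with $|p-h_j|\leq\e/2$ on $K$. Now \eqref{eq-peak} follows from \eqref{eq-lower} and \eqref{eq-upper}.

In the harmonic case, we take $\e=\min(\eta,1/2)$ and $q=p$. In the holomorphic case, we choose $M>0$ with $e^{-M/2}\leq\eta$, and then $\e\leq1/2$ with $e^{M\e}\leq2$. We write $p=\operatorname{Re}F$, where $F$ is a holomorphic polynomial, and we take $q=e^{M(F-1)}$. As $|q|=e^{M(p-1)}$, the three properties follow from \eqref{eq-peak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fine}]
Let $(i(m))_{m\geq1}$ be a sequence in which every positive integer occurs infinitely often. Put $U_m=\{\zeta\in\Sp:\,\dist(\zeta,A_{i(m)})<1/m\}$, which is empty if $A_{i(m)}$ is. Apply Lemma \ref{lem-peak} with
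\[
P=P_m,\quad L=A_{i(m)}\cap P_m,\quad U=U_m,\quad(a,b)=(a_m,a_{m+1}),\quad\eta=2^{-m}.
\]
Denote by $\Omega_m$, $\rho_m$ and $q_m$ the resulting objects, and set
\[
v=\sum_{m\geq1}\frac{q_m}{i(m)}.
\]
Since $|q_m|\leq2^{-m}$ on $\overline{B(0,a_m)}$, the series defines a solution in $\B$.

Fix $\zeta\in H$, say $\zeta\in P_k$. The terms with $m<k$ are continuous on $\overline\B$. For $m\geq k$, we write $q_m(r\zeta)/i(m)=b_m(r)+e_m(r)$, where $b_m(r)=0$ if $r\zeta\notin\Omega_m$, and $e_m(r)=0$ if $r\zeta\in\Omega_m$. Then $|e_m|\leq2^{-m}$ on $[0,1)$, and each $e_m$ has a limit at $1$. So $\sum_{m\geq k}e_m$ is bounded and has a limit at $1$.

It remains to study $b=\sum_{m\geq k}b_m$. The function $b_m$ vanishes outside $(a_m,a_{m+1})$ and satisfies $|b_m|\leq2/i(m)$. In particular $|b|\leq2$, so $\zeta\in\Bd(v)$.

Suppose that $\zeta\notin A$, and let $I\geq1$. The point $\zeta$ is at a positive distance from $A_1\cup\dots\cup A_I$. Hence $b_m=0$ for all large $m$ such that $i(m)\leq I$, and $\limsup_{r\to1}|b(r)|\leq2/I$. As $I$ is arbitrary, $\zeta\in\Conv(v)$.

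Suppose now that $\zeta\in A_i$. For each of the infinitely many $m\geq k$ with $i(m)=i$, we have $b(a_m)=0$ and $|b(\rho_m)|\geq1/(2i)$. Hence $\zeta\notin\Conv(v)$.
\end{proof}

\section{Maximal cluster sets on the remaining radii}\label{sec-end}

The last step is the inductive use of Runge's theorem on dilated compact sets that serves to construct Abel universal functions \cite{Charp,CM}. Here it has to be carried out without disturbing the radii that end in $H$. Since $H$ may be dense, we first arrange the compact sets suitably.

\begin{lemme}\label{lem-schedule}
Let $H\subset\Sp$ be an $F_\sigma$. There exist compact sets $C_m,R_m\subset\Sp$ and positive integers $k(m)$, $m\geq1$, such that
\begin{enumerate}
\item $C_m\cap R_m=\emptyset$ and $C_m\neq\Sp$ for every $m$;
\item every $\zeta\in H$ belongs to all but finitely many of the sets $R_m$;
\item for every $\zeta\notin H$ and every $k\geq1$, there is $m$ with $\zeta\in C_m$ and $k(m)=k$.
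\end{enumerate}
\end{lemme}

\begin{proof}
If $H=\emptyset$, we take $R_m=\emptyset$, we let $C_m$ alternate between two opposite closed hemispheres, and we put $k(m)=\lceil m/2\rceil$. Otherwise, write $H$ as an increasing union of non-empty compact sets $P_k$, and let $d_k=\dist(\cdot,P_k)$. Enumerate the pairs $(k,j)$ with $k\geq1$ and $j\geq0$. If $(k,j)$ is the $m$th pair, put $k(m)=k$ and
\[
C_m=\{\zeta:\ 2^{-j}\leq d_k(\zeta)\leq2^{1-j}\},\qquad R_m=P_k\cup\{\zeta:\ d_k(\zeta)\geq2^{2-j}\}.
\]
Properties (1) and (3) are clear. Let $\zeta\in P_{k_0}$. Then $\zeta\in R_m$ whenever $k\geq k_0$. For each $k<k_0$, we have $\zeta\in R_m$ for all large $j$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (2) and (3)]
Let $(E,H)$ be admissible, and let $(P_k)_k$ be as in Definition \ref{def-adm}. The set $D=H\setminus E$ is a $G_{\delta\sigma}$. The set $V=\bigcup_kP_k^\fin$ is Borel by Lemma \ref{lem-exit}, and $\sigma(D\cap V)=0$. By inner regularity, there are compact sets $A_i\subset D\setminus V$ whose union $A$ satisfies $\sigma(D\setminus A)=0$. Then $N=D\setminus A$ is a null $G_{\delta\sigma}$, and $D$ is the disjoint union of $N$ and $A$.

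Let $u_0$ and $v$ be given by Propositions \ref{prop-null} and \ref{prop-fine}, and set $y_0=u_0+v$. Then $H\subset\Bd(y_0)$. At a point of $E$, both $u_0$ and $v$ have a finite radial limit. At a point of $D$, exactly one of them does. Therefore
\begin{equation}\label{eq-y0}
H\cap\Conv(y_0)=E.
\end{equation}

Let $(w_k)_{k\geq1}$ be a dense sequence in $\R$ in the harmonic case, and in $\C$ in the holomorphic case. Take $C_m$, $R_m$ and $k(m)$ from Lemma \ref{lem-schedule}, and choose $s_m\in(a_m,a_{m+1})$. The compact sets $K(a_m,R_m)$ and $s_mC_m$ are disjoint.

Let us check that the complement of their union is connected. A point of this complement either lies outside $\overline\B$, or has the form $t\xi$ with $a_m<t\leq1$ and $\xi\in\Sp\setminus R_m$. In the latter case, the ray going outwards from $t\xi$ avoids both sets, unless $\xi\in C_m$ and $t<s_m$. If this happens, then $\xi$ can be joined in $\Sp\setminus R_m$ to a point outside $C_m$. This is clear if $R_m=\emptyset$. Otherwise, follow a geodesic towards a nearest point of $R_m$ and stop just before reaching it. We move along the dilate of this path by $t$, and then outwards.

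By the theorem of Runge and Walsh, we can thus choose by induction polynomial solutions $y_m$, $m\geq1$, such that
\begin{enumerate}[(i)]
\item $|y_m|\leq2^{-m}$ on $K(a_m,R_m)$;
\item $|y_0+y_1+\dots+y_m-w_{k(m)}|\leq2^{-m}$ on $s_mC_m$.
\end{enumerate}
By (i), $u=\sum_{m\geq0}y_m$ is a solution in $\B$.

Let $\zeta\in H$. By (i) and Lemma \ref{lem-schedule} (2), the series $\sum_{m\geq1}y_m$ converges uniformly on the closed segment $[0,\zeta]$, so its sum is continuous there. Hence $\zeta\in\Bd(u)$, and by \eqref{eq-y0}, $\zeta\in\Conv(u)$ if and only if $\zeta\in E$.

Let $\zeta\notin H$. For every $k$ there is an index $m=m_k$ with $\zeta\in C_m$ and $k(m)=k$. These indices are distinct, so $m_k\to\infty$. By (i) and (ii),
\[
|u(s_{m_k}\zeta)-w_k|\leq2^{1-m_k}.
\]
Every scalar is therefore a cluster value of $u$ along the radius, and $\zeta\notin\Bd(u)$. This completes the proof.
\end{proof}

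\section{The disc and the balls of higher dimension}\label{sec-compare}

Theorem \ref{thm-main} contains the characterization announced in the introduction.

\begin{coro}\label{coro-ball}
Let $n\geq2$. A set $E\subset\Sp$ is the set of Abel summability of a harmonic function in $\B$ if and only if $E$ is an $F_{\sigma\delta}$ and is covered by an increasing sequence of compact sets $P_k$ with $\sigma(P_k^\fin\setminus E)=0$.
\end{coro}

In the disc, the condition can be expressed in terms of measure and category only.

\begin{coro}\label{coro-disc}
For $E\subset\T$, the following are equivalent.
\begin{enumerate}[(a)]
\item $E=\Conv(f)$ for some holomorphic function $f$ in $\D$.
\item $E=\Conv(u)$ for some real harmonic function $u$ in $\D$.
\item $E$ is an $F_{\sigma\delta}$, and there is an open set $G\subset\T$ such that $G\setminus E$ is null and $E\setminus G$ is meagre.
\end{enumerate}
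\end{coro}

\begin{proof}
By Theorem \ref{thm-main}, both (a) and (b) are equivalent to the condition of Corollary \ref{coro-ball}. Here $P_k^\fin$ is the ordinary interior of $P_k$. If that condition holds, put $G=\bigcup_kP_k^\fin$. Then $G\setminus E$ is null, and $E\setminus G$ is covered by the boundaries of the $P_k$. So (c) holds.

Conversely, assume (c). Write $G$ as an increasing union of compact sets $I_k$, and cover $E\setminus G$ by an increasing sequence of nowhere dense compact sets $M_k$. The sets $P_k=I_k\cup M_k$ increase and cover $E$. The interior of $P_k$ is contained in $I_k$, hence in $G$, and so almost all of it lies in $E$.
\end{proof}

Thus every meagre $F_{\sigma\delta}$ subset of $\T$ is the set of Abel summability of a power series. A dense $G_\delta$ is such a set if and only if it has full measure in some dense open set. The first of these statements has no analogue in higher dimensions.

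\begin{prop}\label{prop-example}
Let $n\geq3$. There is a nowhere dense null $G_\delta$ set $E\subset\Sp$ with the following property: if $u$ is harmonic in $\B$ and $E\subset\Bd(u)$, then $\sigma(\Conv(u))>0$. In particular, $E$ is not a set of Abel summability.
\end{prop}

\begin{proof}
Fix $\zeta_0\in\Sp$ and a dense sequence $(\zeta_j)_{j\geq1}$ in $\Sp\setminus\{\zeta_0\}$. Let $\theta$ be the exit time from $B(\zeta_0,1/2)$. Lines are polar in $\R^n$. So we can choose open caps $\Delta_j$ centred at $\zeta_j$, so small that the Brownian motion started at $\zeta_0$ meets $\Gamma(\overline{\Delta_j})$ by time $\theta$ with probability less than $2^{-j-1}$. The compact set $P=\Sp\setminus\bigcup_j\Delta_j$ is nowhere dense. Moreover $\PP_{\zeta_0}(T_{\Gamma(P)}>0)\geq1/2$, so $\zeta_0\in P^\fin$.

Let $\Lambda$ be a countable dense subset of $\Sp$, and let $Z$ be a null $G_\delta$ containing $\Sp\cap e^\perp$ for every $e\in\Lambda$. We take $E=Z\cap P$.

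Write $\Sp\setminus Z=\bigcup_jQ_j$, with $Q_j$ compact. We claim that $\Gamma(Q_j)$ has empty fine interior. Indeed, let the Brownian motion start at $x\neq0$. For each $t>0$, almost surely $X_t$ is not on the line $\R x$. Then some hyperplane $e^\perp$, $e\in\Lambda$, strictly separates $x$ from $X_t$, and the path crosses it before time $t$. So the path leaves $\Gamma(Q_j)$ at once. The fine interior of $\Gamma(Q_j)$ is thus contained in $\{0\}$, and hence it is empty.

Now let $u$ be harmonic with $E\subset\Bd(u)$, and let $P_k=\{\zeta:\,\sup_r|u(r\zeta)|\leq k\}$. The set $\Gamma(P)$ has non-empty fine interior, and it is covered by the closed sets $\Gamma(Q_j)$ and $\Gamma(P_k)$. By the Baire property of the fine topology, some $\Gamma(P_k)$ has non-empty fine interior. This interior has positive Lebesgue measure, so $\sigma(P_k^\fin)>0$. Lemma \ref{lem-localFatou} now gives $\sigma(\Conv(u))>0$.
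\end{proof}

In several complex variables, Corollary \ref{coro-disc} imposes a condition on every complex line through the origin, and Corollary \ref{coro-ball} imposes a global one. Our construction does not apply there, and we leave the following problem open.

\begin{quest}
Which subsets of the unit sphere of $\C^d$, $d\geq2$, are sets of Abel summability of holomorphic functions in the unit ball?
\end{quest}

\end{document}
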